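\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cok}{Cok}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Iwasawa $\mu$-invariants of non-Galois towers of number fields}
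\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\mu$-invariant of a tower of number fields depends only on its Galois closure, when that closure is a finitely ramified uniform pro-$p$ extension in which no $p$-adic place splits completely. This carries the theorem of Ferrero and Washington over to many non-Galois towers. For example, the class group of $\Q(a^{1/p^n})$ has $p$-rank $O(n)$. The main ingredient is an extension of Harris's asymptotic formula for Iwasawa modules to open subgroups shrinking to an arbitrary core-free closed subgroup.
\end{abstract}

\maketitle

{\it\small \tableofcontents\par}

\section*{Introduction}

A basic task of Iwasawa theory is to measure the growth of arithmetic modules along an infinite tower of number fields. The leading term of this growth is given by the $\mu$-invariant, whose vanishing for the cyclotomic tower is a standing hypothesis in much of the subject. It is assumed, for instance, by Greither, Kataoka and Kurihara \cite{GKK} in their formula for the Fitting ideal of the $p$-ramified Iwasawa module. They need it only for the equivariant main conjecture, which Johnston and Nickel \cite{JN} have since proved unconditionally in the abelian case. The $\mu$-invariant cannot be avoided, however, when one asks how many generators the classical modules have.

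In this paper we treat that question for towers which are {\it not Galois}. Such towers arise whenever one adjoins a single compatible system of roots of a number, or of torsion points of an elliptic curve.

We fix an odd prime $p$ and a number field $k$, and write $S_p$ for the set of $p$-adic places. For a number field $F$, let $\Cl(F)$ be its class group, $r_2(F)$ its number of complex places, and $F_\infty$ its cyclotomic $\Z_p$-extension. Let $X_{S_p}(F)$ be the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $p$. We write $g(F)$ for its minimal number of generators over $\Z_p[[\Gal(F_\infty/F)]]$. Equivalently, $g(F)$ is the least $j$ for which the $j$-th Fitting ideal of $X_{S_p}(F)$ is the unit ideal. A {\it tower} is an increasing sequence of finite extensions $F_n/k$, and its union is denoted by $\FF$.

Iwasawa's growth theorem \cite{Iw59} was extended to $\Z_p^d$-extensions by Cuoco and Monsky \cite{CM}, and to the standard Galois layers of a $p$-adic Lie extension by Perbet \cite{Per}; see also \cite{HM}, \cite{Lei}. The underlying asymptotic formula for Iwasawa modules goes back to Harris \cite{Har}. In general these results are too coarse for non-Galois layers. For example, $\Q(2^{1/p^n})$ has degree $p^n$, and its Galois closure has degree about $p^{2n}$. The error term $O(p^n)$ in Harris's formula is then already as large as the trivial bound for the $p$-rank of $\Cl(\Q(2^{1/p^n}))$.

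Our main result is as follows.

\begin{thm}\label{thm:main}
Let $(F_n)$ be a tower and $L$ the Galois closure of $\FF/k$. Suppose that $\Gal(L/k)$ is a uniform pro-$p$ group, that only finitely many places ramify in $L/k$, and that no place in $S_p$ splits completely in $L$. Then for each $r\ge1$ there is an integer $\mu_r(L/k)\ge 0$, depending only on $L/k$ and $r$, such that
\[
\log_p\#\bigl(\Cl(F_n)/p^r\bigr)=\bigl(\mu_r(L/k)+o(1)\bigr)[F_n:k].
\]
\end{thm}

Every compact $p$-adic Lie group has an open uniform subgroup, so uniformity is not needed for vanishing statements. We obtain the following.

\begin{thm}\label{thm:vanish}
Let $L/k$ be a $p$-adic Lie extension which contains $k_\infty$ and is unramified outside a finite set $S\supset S_p$. Let $(F_n)$ be a tower in $L$. Suppose that the Lie algebra of $\Gal(L/\FF)$ contains no nonzero ideal of the Lie algebra of $\Gal(L/k)$.
\begin{itemize}
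\item[(1)] For every integer $i$ we have
\[
\dim_{\Q_p}H^2(G_S(F_n),\Q_p(i))=o([F_n:k]).
\]
\item[(2)] Suppose that there is a finite extension $K/k(\mu_p)$ such that $LK/K$ is pro-$p$ and the classical $\mu$-invariant of $K_\infty/K$ vanishes. Then
\[
\dim_{\F_p}\Cl(F_n)/p=o([F_n:k]),\qquad g(F_n)=r_2(F_n)+o([F_n:k]).
\]
\end{itemize}
\end{thm}

Here $G_S(F)$ is the Galois group of the maximal extension of $F$ unramified outside $S$ and the infinite places. For $i\neq0,1$, part (1) is an unconditional asymptotic form of Schneider's conjecture. For $i=0$ it bounds the Leopoldt defect. (A claimed proof of the algebraic independence of $p$-adic logarithms, which would show that this defect is zero, is reported in \cite{ATG}. We do not use it.) For totally real fields, part (2) says that $X_{S_p}(F_n)$ has few generators, although its $\Z_p$-rank can be proportional to the degree; see Example \ref{eg:real}.

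The theorem of Ferrero and Washington \cite{FW} supplies the vanishing required in (2) when $K$ is abelian over $\Q$. In some cases we can also give a rate.

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(1)] Let $k$ be abelian over $\Q$ and let $a_1,\dots,a_r\in k^\times$ be multiplicatively independent. Choose compatible roots and put $F_n=k(a_1^{1/p^n},\dots,a_r^{1/p^n})$. Then
\[
\dim_{\F_p}\Cl(F_n)/p=\begin{cases}O(n)&(r=1),\\ O(p^{n(r-1/6)})&(r\ge2).\end{cases}
\]
\item[(2)] Let $E/\Q$ be an elliptic curve without complex multiplication which has a rational $p$-isogeny. Let $(P_n)$ be a nonzero element of its $p$-adic Tate module. Then $\dim_{\F_p}\Cl(\Q(P_n))/p=o(p^{2n})$.
\end{itemize}
\end{cor}

The algebraic theorem behind these results applies to any Iwasawa module. A subgroup of a group $G$ is {\it core-free} if it contains no nontrivial normal subgroup of $G$. We say that open subgroups $U_n$ {\it shrink to} a closed subgroup $D$ if every open subgroup containing $D$ contains $U_n$ for all large $n$.

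\begin{thm}\label{thm:alg}
Let $G$ be a uniform pro-$p$ group, and let $U_n$ be open subgroups which shrink to a core-free closed subgroup $D$. Let $M$ be a finitely generated $\Z_p[[G]]$-module. Then
\[
\lim_{n\to\infty}\frac{\rank_{\Z_p}M_{U_n}}{[G:U_n]}=\rank_{\Z_p[[G]]}M.
\]
If $M$ is killed by a power of $p$, then
\[
\lim_{n\to\infty}\frac{\log_p\#M_{U_n}}{[G:U_n]}=\mu(M).
\]
\end{thm}

The condition on $D$ is necessary (Remark \ref{rem:nec}). The case $D=1$ is essentially Harris's formula; see \cite{CE}, \cite{BLLS} for its form modulo $p$. The closest earlier work with $D\ne1$ that we know of is that of Marshall \cite{Mar}. He obtained a power saving when $G$ is open in a product of copies of $SL_2(\Z_p)$ and $D$ is the diagonal torus. Hu \cite{Hu} obtained sharper bounds for modules carrying an action of $GL_2(\Q_p)$.

Section \ref{sec:ingr} fixes notation. Theorem \ref{thm:alg} is proved in Section \ref{sec:I}. The key point is that a measure modulo $p$ which annihilates a homogeneous space also annihilates its tangent bundle. It follows that $\F_p[[G/D]]$ is a faithful module, and a Noetherian induction turns faithfulness into the asymptotic formula. Section \ref{sec:II} contains the arithmetic part of the proof. In Sections \ref{sec:power} and \ref{sec:log} we obtain explicit rates when $D$ has dimension one, and we prove Corollary \ref{cor:examples}.

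\begin{rem}
We do not prove Iwasawa's conjecture that the cyclotomic $\mu$-invariant always vanishes. We show that each instance of it implies the analogous statement for all the towers in Theorem \ref{thm:vanish}(2). Our results also concern $\Cl(F_n)/p^r$ for fixed $r$, and they do not bound the exponent of the class group.
\end{rem}

\section{Ingredients for the main result}\label{sec:ingr}

Unless another field is indicated, $\dim$ of a vector space means dimension over $\F_p$.

\subsection{Uniform groups}\label{ss:unif}

Let $G$ be a uniform pro-$p$ group of dimension $d$, with Lie algebra $\fg$ over $\Q_p$. Put $\Lambda=\Z_p[[G]]$ and $\Omega=\F_p[[G]]$, and let $\fm$ be the maximal ideal of $\Omega$. We use the following facts from \cite[Chapters 4, 7, 9]{DDMS}.
\begin{itemize}
\item[(a)] $G$ is torsion-free, and $\log$ maps it bijectively onto a Lie lattice $\LL\subset\fg$. The groups $G_n=G^{p^n}=\exp(p^n\LL)$ form a basis of open normal subgroups, and $G_{n+1}$ is the Frattini subgroup of $G_n$. The logarithm induces an isomorphism of groups $G_m/G_{2m}\simeq p^m\LL/p^{2m}\LL$.
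\item[(b)] For a subalgebra $\fd\subset\fg$, the set $\exp(\fd\cap\LL)$ is a closed uniform subgroup. It is normal if $\fd$ is an ideal.
\item[(c)] If $\log g_1,\dots,\log g_d$ is a basis of $\LL$, then the $\fm$-adic graded ring $\gr\Omega$ is the polynomial ring on the symbols $X_i$ of $g_i-1$. The rings $\Omega$ and $\Lambda$ are left and right Noetherian domains.
\end{itemize}

We call the subgroups in (b) {\it saturated}. A closed subgroup $D$ with Lie algebra $\fd$ is open in the saturated subgroup $\exp(\fd\cap\LL)$.

\begin{lem}\label{lem:core}
$D$ is core-free if and only if $\fd$ contains no nonzero ideal of $\fg$.
\end{lem}

\begin{proof}
A nontrivial closed normal subgroup is infinite, so its Lie algebra is a nonzero ideal. Conversely, let $\mathfrak n\subset\fd$ be a nonzero ideal. Then $\exp(\mathfrak n\cap p^j\LL)$ is a nontrivial normal subgroup, and it lies in $D$ for large $j$.
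\end{proof}

\subsection{Coinvariants and $\mu$-invariants}

We pass freely between left and right modules by $g\mapsto g^{-1}$. For a right $\Omega$-module $M$ and an open subgroup $U$, we have $M_U=M\otimes_\Omega\F_p[G/U]$. Ranks over $\Omega$ and $\Lambda$ are defined by means of their skew fields of fractions. For a finitely generated $\Lambda$-module $M$ killed by a power of $p$, put
\[
\mu(M)=\sum_{j\ge0}\rank_\Omega(p^jM/p^{j+1}M).
\]
This is additive in short exact sequences of such modules \cite[\S3]{Ven}.

\begin{lem}\label{lem:mono}
Let $M$ be a finitely generated $\Omega$-module and let $U\subset U'$ be open subgroups. Then
\[
\frac{\dim M_U}{[G:U]}\le\frac{\dim M_{U'}}{[G:U']}.
\]
\end{lem}

\begin{proof}
As $U'$ is pro-$p$, all composition factors of $\F_p[U'/U]$ are trivial. Inducing to $G$, we get a filtration of $\F_p[G/U]$ with $[U':U]$ graded pieces, each isomorphic to $\F_p[G/U']$. Now tensor with $M$.
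\end{proof}

\subsection{Measures}

We regard $\xi\in\Omega$ as an $\F_p$-valued measure on $G$. Let $C\subset G$ be compact and open, and let $\phi:C\to\Z_p^e$ be continuous. In multi-index notation put
\[
\int_C(1+T)^{\phi}\,d\xi=\sum_aT^a\int_C\binom{\phi(g)}{a}\,d\xi(g)\in\F_p[[T_1,\dots,T_e]].
\]
By Mahler's theorem, the binomial functions span the locally constant functions $\Z_p^e\to\F_p$. Hence this series is zero if and only if the push-forward $\phi_*(\xi|_C)$ is zero.

\subsection{Galois cohomology}\label{ss:gal}

Let $S\supset S_p$ be a finite set of finite places of $k$. For a finite extension $F/k$ unramified outside $S$, we abbreviate $H^2(G_S(F),-)$ to $H^2(F,-)$. Let $s(F)$ be the number of places of $F$ above $S$. The following facts are standard \cite[Chapters III, VIII]{NSW}.

The group $G_S(F)$ has $p$-cohomological dimension at most $2$, and its cohomology with finite $p$-primary coefficients is finite. Consequently
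\[
H^2(F,\Z_p(i))/p^r\simeq H^2(F,\Z/p^r(i)).
\]
Moreover, corestriction on $H^2$ is surjective, and for a Galois extension it becomes an isomorphism after taking coinvariants. For a $p$-adic Lie extension $L/k$ unramified outside $S$, put
\[
Y_i(L)=\varprojlim_{F\subset L}H^2(F,\Z_p(i)).
\]
Then for every closed subgroup $U\subset\Gal(L/k)$ we have
\begin{equation}\label{eq:control}
Y_i(L)_U\simeq\varprojlim_{F\subset L^U}H^2(F,\Z_p(i)).
\end{equation}
By Nakayama's lemma, $Y_i(L)$ is finitely generated over $\Z_p[[\Gal(L/k)]]$.

There is also an exact sequence
\begin{equation}\label{eq:brauer}
0\to\Cl_S(F)/p^r\to H^2(F,\Z/p^r(1))\to(\Z/p^r)^{s(F)}\to\Z/p^r\to0,
\end{equation}
where $\Cl_S(F)$ is the quotient of $\Cl(F)$ by the classes of the $s(F)$ places above $S$. It gives
\begin{equation}\label{eq:cl}
-r\le\log_p\#H^2(F,\Z/p^r(1))-\log_p\#(\Cl(F)/p^r)\le r\,s(F).
\end{equation}
Finally, $g(F)=\dim H^1(G_{S_p}(F),\Z/p)-1\le\dim H^1(G_S(F),\Z/p)-1$. Tate's Euler characteristic formula, for $S_p$ and for $S$, therefore yields
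\begin{equation}\label{eq:gen}
r_2(F)\le g(F)\le r_2(F)+\dim H^2(F,\Z/p).
\end{equation}

\section{Proof of the main result (I)}\label{sec:I}

This section is algebraic. We keep the notation of Subsection \ref{ss:unif}.

\subsection{A faithfulness theorem}

Let $G$ act continuously on a space $Y$. We say that $\xi\in\Omega$ {\it kills} $Y$ if, for every $y\in Y$ with stabilizer $G_y$, the image of $\xi$ in $\F_p[[G/G_y]]$ is zero. Equivalently, the push-forward of $\xi$ under each orbit map $g\mapsto gy$ is zero.

In the next proof, a high Frobenius power of a variable behaves like a new variable. This device is familiar from Chai's rigidity theorem \cite{Chai} and from the work of Ardakov \cite{Ard}.

\begin{lem}\label{lem:tangent}
Let $E\subset G$ be a closed subgroup, and regard $Y=G/E$ as a compact $p$-adic analytic manifold. If $\xi$ kills $Y$, then $\xi$ kills the tangent bundle of $Y$.
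\end{lem}

\begin{proof}
Let $e$ be the dimension of $Y$, and let $w$ be a tangent vector at $y\in Y$. Take a germ of an analytic curve $c$ with $c(0)=y$ and $c'(0)=w$. Partition $Y$ into finitely many compact open pieces, each identified with $\Z_p^e$ by a chart.

Since $G$ is compact, for all sufficiently small $\tau$ and all $g\in G$ the point $gc(\tau)$ lies in the same piece as $gy$. In the chart of that piece we have
\[
gc(\tau)=\alpha(g)+\tau\beta(g)+\tau^2\rho(g,\tau),
\]
with $\beta$ and $\rho$ continuous and bounded. We may replace $c(\tau)$ by $c(p^j\tau)$ and $w$ by $p^jw$, since this does not change the stabilizer of $w$. So we may assume that the formula holds for all $\tau\in\Z_p$, and that $\beta$ and $\rho$ take values in $\Z_p^e$. The pair $(\alpha(g),\beta(g))$ gives the coordinates of $gw$.

Fix a piece, and let $C$ be the set of $g$ for which $gy$ lies in it. It suffices to prove that
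\[
\Phi(T,T')=\int_C(1+T)^\alpha(1+T')^\beta\,d\xi=\sum_{a,b}\phi_{a,b}T^aT'^{\,b}
\]
is zero. Let $q$ be a power of $p$, and write $T^q=(T_1^q,\dots,T_e^q)$. The hypothesis, applied to the point $c(q)$, gives
\[
0=\int_C(1+T)^{gc(q)}\,d\xi(g)=\int_C(1+T)^\alpha(1+T^q)^\beta(1+T^{q^2})^{\rho(g,q)}\,d\xi(g).
\]
Therefore
\begin{equation}\label{eq:frob}
\Phi(T,T^q)\equiv0\pmod{(T_1^{q^2},\dots,T_e^{q^2})}.
\end{equation}

Suppose $\Phi\ne0$. Choose $(a,b)$ with $\phi_{a,b}\ne0$ and $\sum_ib_i$ minimal, and take $q$ larger than every $a_i$ and $b_i$. If $a'+qb'=a+qb$, then $b_i'\le b_i$ for every $i$. If also $\phi_{a',b'}\ne0$, minimality forces $(a',b')=(a,b)$. So $T^{a+qb}$ has the nonzero coefficient $\phi_{a,b}$ in $\Phi(T,T^q)$. As $a_i+qb_i<q^2$ for all $i$, this contradicts \eqref{eq:frob}.
\end{proof}

\begin{prop}\label{prop:faithful}
If $D$ is core-free and $\xi$ kills $G/D$, then $\xi=0$.
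\end{prop}

\begin{proof}
Among the closed subgroups $E\subset D$ such that $\xi$ kills $G/E$, choose one of minimal dimension, with Lie algebra $\fe$. The tangent space of $G/E$ at the base point is $\fg/\fe$, on which $E$ acts by the adjoint action.

Let $w\in\fg/\fe$ have stabilizer $E_w\subset E$. By Lemma \ref{lem:tangent}, $\xi$ kills the orbit $G/E_w$ of $w$. Minimality shows that $E_w$ is open in $E$. Since $w$ was arbitrary, $[\fe,\fg]\subset\fe$. Lemma \ref{lem:core} now gives $\fe=0$. Thus $E$ is finite, hence trivial, and $\xi=0$.
\end{proof}

An analogous statement for Verma modules in characteristic zero is due to Ardakov and Wadsley \cite{AW}.

\subsection{Quotients by two-sided ideals}\label{ss:two}

Let $D$ be saturated of codimension $e\ge1$. Put $V_n=\F_p[G/DG_n]$, and let $v_n\in V_n$ be the trivial coset. Since $D\cap G_n=D^{p^n}$, we have $\dim V_n=p^{ne}$.

\begin{lem}\label{lem:cyclic}
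Let $\xi\in\Omega$ satisfy $\xi v_m\ne0$ for some $m$. Then $\dim(V_n/\Omega\xi v_n)=O(p^{n(e-1)})$.
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_d$ as in (c), with $g_{e+1},\dots,g_d\in D$. The vector $v_n$ is killed by $g_i-1$ for $i>e$, and by $(g_i-1)^{p^n}=g_i^{p^n}-1$ for all $i$. So the $\fm$-adic graded module $\gr V_n$ is a quotient of
\[
B_n=\F_p[X_1,\dots,X_e]/(X_1^{p^n},\dots,X_e^{p^n}).
\]
Comparing dimensions gives $\gr V_n=B_n$.

Take $a$ with $\xi v_m\notin\fm^{a+1}V_m$. For $n\ge m$ we have $\xi v_n\notin\fm^{a+1}V_n$, so the symbol $f_n\in B_n$ of $\xi v_n$ is nonzero of degree at most $a$. The module $\gr(V_n/\Omega\xi v_n)$ is a quotient of $B_n/f_nB_n$. The latter is spanned by the monomials which are not divisible by the lexicographically leading monomial of $f_n$. There are at most $ap^{n(e-1)}$ of these.
\end{proof}

\begin{cor}\label{cor:two}
Suppose in addition that $D$ is core-free. Then for every nonzero two-sided ideal $P$ of $\Omega$ we have $\dim(V_n/PV_n)=o(\dim V_n)$.
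\end{cor}

\begin{proof}
Take $0\ne\xi\in P$. By Proposition \ref{prop:faithful} there are $g\in G$ and $m$ with $\xi gv_m\ne0$. Apply Lemma \ref{lem:cyclic} to $\xi g\in P$.
\end{proof}

\subsection{Passage to one-sided ideals}

The next argument is modelled on a method of Stafford \cite{Sta}. Compare the uniqueness of the Sylvester rank function on a simple Noetherian ring in \cite{JL}.

\begin{prop}\label{prop:noeth}
Let $R$ be an $\F_p$-algebra which is a right Noetherian domain, and let $V_n$ be nonzero finite left $R$-modules. For a finitely generated right module $M$, put
\[
\delta(M)=\limsup_{n\to\infty}\frac{\dim(M\otimes_RV_n)}{\dim V_n}.
\]
Suppose that $\delta(R/P)=0$ for every nonzero two-sided ideal $P$. Then $\delta(M)=0$ for every finitely generated torsion module $M$.
\end{prop}

\begin{proof}
We have $\delta(R)=1$ and $\delta(M^s)=s\delta(M)$. An exact sequence $M'\to M\to M''\to0$ gives
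\[
\delta(M'')\le\delta(M)\le\delta(M')+\delta(M'').
\]
So it suffices to treat cyclic torsion modules. If the assertion fails, choose a nonzero right ideal $I$ which is maximal subject to $\delta(R/I)>0$, and put $M=R/I$. Then $\delta$ vanishes on every proper quotient of $M$. The module $M$ is also faithful, since otherwise it would be a quotient of $R/P$ for its nonzero annihilator $P$.

We construct $m_1,m_2,\dots\in M$ such that
\[
C_s=M^s/(m_1,\dots,m_s)R
\]
satisfies $\delta(C_s)=0$, starting from $C_0=0$. Given $m_1,\dots,m_s$, let $J$ be the right ideal of elements killing all of them. It is nonzero, because $M^s$ is torsion over the Ore domain $R$. Since $M$ is faithful, there is $m_{s+1}\in M$ with $m_{s+1}J\ne0$. Projection to the first $s$ coordinates gives an exact sequence
\[
M/m_{s+1}J\to C_{s+1}\to C_s\to0.
\]
Its first term is a proper quotient of $M$, so $\delta(C_{s+1})=0$.

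Now the exact sequence $R\to M^s\to C_s\to0$ shows that $s\delta(M)\le1$ for every $s$. This contradicts $\delta(M)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

We may assume $G\ne1$. By Lemma \ref{lem:core} we may also replace $D$ by the saturated subgroup with the same Lie algebra.

First let $M$ be a torsion $\Omega$-module. Corollary \ref{cor:two} and Proposition \ref{prop:noeth} show that $\dim M_{DG_m}/[G:DG_m]$ tends to $0$. For each $m$ we have $U_n\subset DG_m$ for large $n$. Hence Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:tors}
\dim M_{U_n}=o([G:U_n]).
\end{equation}

Next let $M$ be killed by $p^r$, and put $\ell_n(M)=\log_p\#M_{U_n}/[G:U_n]$. This is subadditive in short exact sequences. An $\Omega$-module of rank $t$ contains $\Omega^t$ with torsion quotient. Applying this and \eqref{eq:tors} to each $p^jM/p^{j+1}M$, we obtain
\[
\limsup_n\ell_n(M)\le\mu(M).
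\]
For the reverse inequality, take an exact sequence $0\to M'\to(\Lambda/p^r)^s\to M\to0$. Then $\ell_n(M)\ge rs-\ell_n(M')$, and so
\[
\liminf_n\ell_n(M)\ge rs-\mu(M')=\mu(M).
\]
This proves the second formula.

A finitely generated torsion $\Lambda$-module is a quotient of a finite sum of modules $\Lambda/p^a\xi\Lambda$ with $\xi\notin p\Lambda$. For these we have
\[
\rank_{\Z_p}(\Lambda/p^a\xi\Lambda)_{U_n}=\rank_{\Z_p}(\Lambda/\xi\Lambda)_{U_n}\le\dim(\Omega/\xi\Omega)_{U_n}=o([G:U_n]).
\]
The first formula follows as above. A free submodule of maximal rank gives the upper bound, and the upper bound for the kernel of a surjection $\Lambda^s\to M$ gives the lower bound. \qed

\begin{rem}\label{rem:nec}
Suppose that $D$ contains a closed normal subgroup $N\ne1$. Then $M=\F_p[[G/N]]$ has $\mu(M)=0$, whereas $\dim M_{DG_n}=[G:DG_n]$. So the hypothesis on $D$ cannot be weakened.
\end{rem}

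\subsection{Two consequences}

\begin{cor}
If $\fg$ is simple, the formulas of Theorem \ref{thm:alg} hold for every sequence of open subgroups $U_n$ with $[G:U_n]\to\infty$.
\end{cor}

\begin{proof}
It suffices to prove them along a subsequence of any given subsequence. By a diagonal argument we may assume that, for each $m$, the group $W_m=U_nG_m$ is independent of $n$ for large $n$. Then $D=\bigcap_mW_m$ satisfies $DG_m=W_m$, and the $U_n$ shrink to $D$.

If $D$ contained some $G_m$, then $G_m=(U_n\cap G_m)G_{m+1}$ for large $n$. By (a) this would give $U_n\supset G_m$, which is impossible. So $\fd\ne\fg$, and $D$ is core-free.
\end{proof}

The second consequence extends the approximation theorem of \cite{CE}, \cite{BLLS} to non-normal coverings.

\begin{cor}
Let $Z$ be a finite connected CW complex, and let $\pi_1(Z)\to G$ have dense image. Let $C_\bullet$ be the cellular chain complex with coefficients in $\Omega$. For $U_n$ as in Theorem \ref{thm:alg}, let $Z_n$ be the corresponding covering of $Z$. Then
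\[
\lim_{n\to\infty}\frac{\dim H_j(Z_n,\F_p)}{[G:U_n]}=\rank_\Omega H_j(C_\bullet).
\]
\end{cor}

\begin{proof}
In a complex of finite-dimensional vector spaces,
\[
\dim H_j=\dim\Cok\partial_{j+1}+\dim\Cok\partial_j-\dim C_{j-1}.
\]
The same identity holds for $\Omega$-ranks. Cokernels commute with coinvariants, so Theorem \ref{thm:alg} applies to each term.
\end{proof}

\section{Proof of the main result (II)}\label{sec:II}

We return to number fields, and put $G=\Gal(L/k)$, $U_n=\Gal(L/F_n)$ and $D=\Gal(L/\FF)$. The $U_n$ decrease and have intersection $D$, so by compactness they shrink to $D$.

\subsection{Proof of Theorem \ref{thm:main}}

The subgroup $D$ is core-free, because $L$ is the Galois closure of $\FF/k$. Let $S$ consist of $S_p$ and the finite places ramified in $L$.

For $v\in S$, a decomposition group $G_v$ contains an element $g\ne1$. So $\F_p[[G_v\backslash G]]$ is a quotient of the torsion module $\Omega/(g-1)\Omega$. Its $U_n$-coinvariants have dimension $\#(G_v\backslash G/U_n)$, which is the number of places of $F_n$ above $v$. Thus \eqref{eq:tors} gives
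\[
s(F_n)=o([F_n:k]).
\]
By \eqref{eq:control} we have $H^2(F_n,\Z/p^r(1))\simeq(Y_1(L)/p^r)_{U_n}$. The theorem now follows from Theorem \ref{thm:alg} and \eqref{eq:cl}, with
\[
\mu_r(L/k)=\mu(Y_1(L)/p^r).
\]
\qed

\subsection{Proof of Theorem \ref{thm:vanish}}

In case (1) we put $K=k(\mu_p)$. In case (2) we enlarge $S$ so that $K/k$ is unramified outside $S$. Choose a finite Galois extension $k'/K$ inside $L'=LK$ such that $G'=\Gal(L'/k')$ is uniform. Restriction identifies $G'$ with an open subgroup of $G$. Put $Y_i=Y_i(L')$. By \eqref{eq:control} and corestriction we have surjections
\begin{equation}\label{eq:surj}
(Y_i)_{U_n\cap G'}\simeq H^2(F_nk',\Z_p(i))\twoheadrightarrow H^2(F_n,\Z_p(i)).
\end{equation}
The following lemma is well known, and we include its short proof.

\begin{lem}\label{lem:tors}
The module $Y_i$ is torsion over $\Z_p[[G']]$. In case (2), $Y_i/p$ is torsion over $\F_p[[G']]$.
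\end{lem}

\begin{proof}
Put $H=\Gal(L'/k'_\infty)$. If $Y_i$ has positive rank, there is a nonzero homomorphism $Y_i\to\Z_p[[G']]$. For large $m$ and $H_m=H\cap G'_m$, it induces a nonzero map
\[
(Y_i)_{H_m}\to\Z_p[[G'/H_m]].
\]
The target is free over $\Z_p[[\Gamma]]$, where $\Gamma=G'_m/H_m\simeq\Z_p$. The fixed field of $H_m$ is the cyclotomic $\Z_p$-extension of a number field, and it contains $\mu_{p^\infty}$. So by \eqref{eq:control} the source is a Tate twist of $(Y_1)_{H_m}$. This module is $\Z_p[[\Gamma]]$-torsion by \eqref{eq:brauer} and Iwasawa's theorem \cite{Iw59}, since every finite place is finitely decomposed in a cyclotomic tower. We have reached a contradiction.

In case (2), $k'/K$ is a finite Galois $p$-extension, so the $\mu$-invariant of $k'_\infty/k'$ vanishes \cite{Iw73}. Hence the $p$-ranks of the class groups of its layers are bounded. By \eqref{eq:control} and \eqref{eq:brauer}, and since $\mu_p\subset k'$, the group $(Y_i/p)_H$ is finite. Therefore $Y_i/p$ is finitely generated over the Noetherian ring $\F_p[[H]]$. It cannot contain a copy of $\F_p[[G']]$, whose $H$-coinvariants are infinite.
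\end{proof}

By Lemma \ref{lem:core}, $D\cap G'$ is core-free in $G'$, and the groups $U_n\cap G'$ shrink to it. We also have $[G':U_n\cap G']\le[F_n:k]$. Part (1) follows from Theorem \ref{thm:alg}, Lemma \ref{lem:tors} and \eqref{eq:surj}.

In case (2), the same results give $\dim H^2(F_n,\Z/p(i))=o([F_n:k])$ for every $i$. We conclude by \eqref{eq:cl} for $i=1$ and by \eqref{eq:gen} for $i=0$. \qed

\section{A power saving in the case that $D$ has dimension one}\label{sec:power}

The Noetherian induction in Proposition \ref{prop:noeth} gives no rate of convergence. When $D$ has dimension one, we get a rate by comparing the invariants of many conjugates of $D$. This idea is due to Marshall \cite{Mar} in the case of $SL_2$.

\begin{prop}\label{prop:power}
Let $G$ be uniform of dimension $d$, and let $D$ be a core-free closed subgroup of dimension one. For every finitely generated torsion $\Omega$-module $M$,
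\[
\dim M_{DG_n}=O(p^{n(d-1)-n/6}).
\]
\end{prop}\begin{proof}
We may take $M=\Omega/\xi\Omega$ with $\xi\ne0$. By Lemma \ref{lem:mono} we may also assume that $n=2m$ and that $D=\exp(\Z_px)$ with $x\in\LL\setminus p\LL$.

Let $N$ be the dual of $M_{G_n}$. It is a space of functions on $G/G_n$ which is stable under right translation. Lemma \ref{lem:cyclic} for the trivial subgroup, with left and right interchanged, gives $\dim N\le ap^{n(d-1)}$ with $a$ independent of $n$. We have to bound $h=\dim N^D$.

Choose $y\in\LL$ with $[y,x]\notin\Q_px$, and put $x_t=\Ad(\exp ty)x$. In $\bigwedge^2\LL$ we have
\[
x\wedge x_t=t\,x\wedge[y,x]+O(t^2).
\]
After multiplying $y$ by a power of $p$, we can therefore find $c$ such that, for $i\ne j$, the image of $x_i$ in $\LL/\Z_px_j$ is exactly divisible by $p^{c+\ord_p(i-j)}$. Put $\gamma_j=\exp x_j$ for $0\le j<s$, where $s$ will be chosen below. These elements are conjugate, so each $N^{\gamma_j}$ has dimension $h$.

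Let $f\in N^{\gamma_j}\cap\sum_{i<j}N^{\gamma_i}$. The elements $\gamma_i^{p^m}$ commute modulo $G_n$, so $f$ is killed by
\[
\theta=\prod_{i<j}(\gamma_i^{p^m}-1).
\]
Being $\gamma_j$-invariant, $f$ is determined by its restrictions to a fixed set of $p^{m(d-1)}$ cosets of $G_m$. By (a), each restriction is a function on
\[
\LL/(p^m\LL+\Z_px_j)\simeq(\Z/p^m)^{d-1}.
\]
On such functions $\gamma_i^{p^m}$ acts as translation by $x_i$, which has order at least $p^{m-c}/s$. So each factor of $\theta$ has a kernel of dimension at most $sp^{m(d-1)+c-m}$. The nullity of a product is at most the sum of the nullities. Hence
\[
\dim\Bigl(N^{\gamma_j}\cap\sum_{i<j}N^{\gamma_i}\Bigr)\le s^2p^{n(d-1)+c-m}.
\]

Summing over $j$ gives $\dim N\ge s(h-s^2p^{n(d-1)+c-m})$, and so
\[
h\le p^{n(d-1)}\bigl(a/s+s^2p^{c-m}\bigr).
\]
The choice $s=\lceil p^{m/3}\rceil$ proves the proposition.
\end{proof}

\section{A logarithmic bound in the case that $G$ has dimension two}\label{sec:log}

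\subsection{Semilinear operators}

Put $A=\F_p[[T]]$. Fix $u\in1+p\Z_p$ with $u\ne1$, and put $c=\ord_p(u-1)$. Let $\gamma$ be the continuous automorphism of $A$ with $\gamma(1+T)=(1+T)^u$.

\begin{lem}\label{lem:const}
Let $w\ge1$ and $B=p^{c+1}w$. If $f\in A$ satisfies $\gamma f\equiv f\pmod{T^B}$, then $f\equiv f(0)\pmod{T^w}$.
\end{lem}

\begin{proof}
Take $m$ with $p^m\le B<p^{m+1}$, so that $p^{m-c}>w$. The automorphism $\gamma$ permutes the basis $(1+T)^j$, $j\in\Z/p^m$, of $A/T^{p^m}$. So $f$ is congruent modulo $T^{p^m}$ to a linear combination of orbit sums. The orbit of $j$ is $j+jp^c\Z$.

If $p^{m-c}$ divides $j$, the orbit is a single point, and $(1+T)^j\equiv1\pmod{T^{p^{m-c}}}$. Otherwise the orbit is a union of cosets of $p^{m-1}\Z$, and its sum is divisible by
\[
\sum_{i=0}^{p-1}(1+T)^{ip^{m-1}}=T^{(p-1)p^{m-1}}.
\]
In both cases the orbit sum is constant modulo $T^w$.
\end{proof}

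\begin{lem}\label{lem:dep}
Let $M$ be a free $A$-module of rank $r$ with a semilinear action of $\gamma$, and let $w,B$ be as in Lemma \ref{lem:const}. Suppose that $x_0,\dots,x_r\in M$ are fixed by $\gamma$ modulo $T^{(r+1)B}M$. Then they are linearly dependent over $\F_p$ modulo $T^wM$.
\end{lem}

\begin{proof}
Define $\phi:A^{r+1}\to M$ by $\phi(z)=\sum z_ix_i$. It commutes with $\gamma$ modulo $T^{(r+1)B}$. By the theory of elementary divisors, there are bases $f_0,\dots,f_r$ of $A^{r+1}$ and $m_1,\dots,m_r$ of $M$ such that
\[
\phi(f_0)=0,\qquad\phi(f_i)=T^{e_i}m_i\quad(1\le i\le r),
\]
where $e_i=\infty$ is allowed. One of the $r+1$ intervals $[jB,(j+1)B)$, $0\le j\le r$, contains no $e_i$. For such a $j$ put $\ell=(j+1)B$.

The module $N=\phi^{-1}(T^\ell M)$ is $\gamma$-stable. For each $i\ge1$, either $e_i\ge\ell$ or $\ell-e_i>B$. Hence the image $\overline N$ of $N$ in $(A/T^B)^{r+1}$ is the nonzero direct summand spanned by $f_0$ and the $f_i$ with $e_i\ge\ell$.

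Since $A/T^B$ is local, $\overline N$ projects isomorphically onto a suitable nonempty set of the standard coordinates. The unique element of $\overline N$ with projection $(1,0,\dots,0)$ is fixed by $\gamma$. Lift it to $z\in N$. Lemma \ref{lem:const} gives $z_i\equiv z_i(0)\pmod{T^w}$ for all $i$. So $\sum z_i(0)x_i\in T^wM$, and one of these coefficients is $1$.
\end{proof}

\begin{prop}\label{prop:log}
Let $M$ be a finitely generated $A$-module with a semilinear action of $\gamma$. Then
\[
\dim M/(T^{p^n}M+(\gamma-1)M)=O(n).
\]
\end{prop}

\begin{proof}
The torsion submodule of $M$ is finite, so we may assume that $M$ is free, of rank $r$ say. The kernel and the cokernel of $\gamma-1$ on $M/T^{p^n}M$ have the same dimension. For $0\le j\le p^n$, let $W_j$ be the space of invariants in $T^{p^n-j}M/T^{p^n}M$. We have to bound $\dim W_{p^n}$.

Put $C=(r+1)p^{c+1}$. For $j\ge C$, apply Lemma \ref{lem:dep} to $T^{p^n-j}M$ with $w=\lfloor j/C\rfloor\ge j/(2C)$. It gives
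\[
\dim W_j\le r+\dim W_{j-w}.
\]
Starting from $j=p^n$, we reach an index $j<C$ after $O(n)$ steps, and for such an index $\dim W_j\le rC$.
\end{proof}

The order of growth is optimal. For $M=A$, the dimension is the number of orbits of $u$ on $\Z/p^n$, which is at least $n+1$.

\subsection{Arithmetic consequences}

\begin{thm}\label{thm:rates}
In the situation of Theorem \ref{thm:vanish}(2), suppose that $\Gal(L/\FF)$ has dimension one, and let $d$ be the dimension of $G=\Gal(L/k)$. Suppose that $G$ has an open subgroup whose $p^n$-th powers fix $F_n$ for every $n$. Then both $\dim\Cl(F_n)/p$ and $g(F_n)-r_2(F_n)$ are $O(p^{n(d-1)-n/6})$. If $d=2$, they are $O(n)$.
\end{thm}

\begin{proof}
Choose the group $G'$ of Section \ref{sec:II} inside the given open subgroup, and put $D'=D\cap G'$. Then $U_n\supset D'G_n'$. By \eqref{eq:surj}, \eqref{eq:cl} and \eqref{eq:gen}, it suffices to bound $\dim(Y_i/p)_{D'G'_n}$. The first assertion therefore follows from Lemma \ref{lem:tors} and Proposition \ref{prop:power}.

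Let $d=2$. Then $H=\Gal(L'/k'_\infty)$ is isomorphic to $\Z_p$, with generator $h$ say. Take $1\ne\gamma\in D'$ and write $\gamma h\gamma^{-1}=h^u$, where $u\in1+p\Z_p$. Since $\fd$ is not an ideal, $\log\gamma$ and $\log h$ span $\fg$ and do not commute. Thus $u\ne1$.

The proof of Lemma \ref{lem:tors} shows that $Y_i/p$ is finitely generated over $\F_p[[H]]=A$, where $T=h-1$. The group $D'G'_n$ contains $\gamma$ and $h^{p^n}$, and $h^{p^n}-1=T^{p^n}$. So Proposition \ref{prop:log} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(1) Put $L=\FF(\mu_{p^\infty})$ and $K=k(\mu_p)$. The extension $L/K$ is pro-$p$ and finitely ramified, and the $\mu$-invariant of $K_\infty/K$ vanishes by \cite{FW}. By Kummer theory, the chosen roots identify $G$ with an open subgroup of $\Z_p^r\rtimes\Z_p^\times$, and $D$ with $G\cap\Z_p^\times$. So $\fd$ is a line which is not an ideal. The $p^n$-th power of an element of $\Z_p^r\rtimes(1+p\Z_p)$ has translation part in $p^n\Z_p^r$. Hence Theorem \ref{thm:rates} applies with $d=r+1$.

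(2) Put $L=\Q(E[p^\infty])$. It is a pro-$p$ extension of the abelian field $K\supset\Q(\mu_p)$ cut out by the semisimplification of $E[p]$. By Serre's theorem \cite{Ser}, $\fg=\mathfrak{gl}_2(\Q_p)$. The subalgebra $\fd$ is the annihilator of a nonzero vector. It contains neither the scalars nor $\mathfrak{sl}_2$, and so it contains no nonzero ideal. Since $[\Q(P_n):\Q]\le p^{2n}$, the assertion follows from Theorem \ref{thm:vanish}(2) and \cite{FW}.
\end{proof}

\begin{eg}\label{eg:real}
We end with the modules studied in \cite{GKK}. Let $k$ be a real abelian field, and suppose that $X=X_{S_p}(k)$ has $\Z_p$-rank $\lambda\ge2$. By \cite{FW} and \cite[Theorem 11.3.7]{NSW}, the Galois group of the maximal pro-$p$ extension of $k_\infty$ unramified outside $p$ is free of rank $\lambda$. In particular $X\simeq\Z_p^\lambda$.

Let $L/k_\infty$ be the extension with group $X$, and write $\Gal(L/k)=X\rtimes\Gamma$. No open subgroup of $\Gamma$ acts trivially on $X$, because Leopoldt's conjecture holds for abelian fields \cite{Bru}. So the Lie algebra of $\Gamma$ is not an ideal. The fixed field $F_n$ of $p^nX\rtimes\Gamma$ is totally real, of degree $p^{n\lambda}$ over $k$. Schreier's formula gives
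\[
\rank_{\Z_p}X_{S_p}(F_n)=1+(\lambda-1)p^{n\lambda}.
\]
We apply Theorem \ref{thm:rates} with the open subgroup $X\rtimes\Gamma'$, where $\Gamma'\subset\Gamma$ is open and acts trivially on $X/p$. It shows that $g(F_n)=O(p^{n(\lambda-1/6)})$. So the Fitting ideals of $X_{S_p}(F_n)$ become trivial at an index which is smaller than its $\Z_p$-rank by a power of the degree.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Ard} K. Ardakov, Prime ideals in nilpotent Iwasawa algebras, {\it Invent. Math.} 190 (2012).

\bibitem{AW} K. Ardakov and S. Wadsley, Verma modules for Iwasawa algebras are faithful, {\it M\"unster J. Math.} 7 (2014).

\bibitem{ATG} {\it Arithmetic tensor geometry and the cost of sharing information}, preprint, arXiv:2612.21913.

\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, On the growth of Betti numbers in $p$-adic analytic towers, {\it Groups Geom. Dyn.} 8 (2014).

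\bibitem{Bru} A. Brumer, On the units of algebraic number fields, {\it Mathematika} 14 (1967).

\bibitem{CE} F. Calegari and M. Emerton, Mod-$p$ cohomology growth in $p$-adic analytic towers of $3$-manifolds, {\it Groups Geom. Dyn.} 5 (2011).

\bibitem{Chai} C.-L. Chai, A rigidity result for $p$-divisible formal groups, {\it Asian J. Math.} 12 (2008).

\bibitem{CM} A. Cuoco and P. Monsky, Class numbers in $\Z_p^d$-extensions, {\it Math. Ann.} 255 (1981).

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FW} B. Ferrero and L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, {\it Ann. of Math.} 109 (1979).

\bibitem{GKK} C. Greither, T. Kataoka and M. Kurihara, Fitting ideals of $p$-ramified Iwasawa modules over totally real fields, arXiv:2006.05667.

\bibitem{HM} F. Hajir and C. Maire, Prime decomposition and the Iwasawa $\mu$-invariant, arXiv:1601.04195.

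\bibitem{Har} M. Harris, $p$-adic representations arising from descent on abelian varieties, {\it Compositio Math.} 39 (1979); correction, 121 (2000).

\bibitem{Hu} Y. Hu, Multiplicities of cohomological automorphic forms on $GL_2$ and mod $p$ representations of $GL_2(\Q_p)$, {\it J. Eur. Math. Soc.} 23 (2021).

\bibitem{Iw59} K. Iwasawa, On $\Gamma$-extensions of algebraic number fields, {\it Bull. Amer. Math. Soc.} 65 (1959).

\bibitem{Iw73} K. Iwasawa, On the $\mu$-invariants of $\Z_\ell$-extensions, in {\it Number theory, algebraic geometry and commutative algebra}, Kinokuniya, 1973.

\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, On the space of Sylvester matrix rank functions, preprint, 2020.

\bibitem{JN} H. Johnston and A. Nickel, An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications, arXiv:2010.03186.

\bibitem{Lei} A. Lei, Estimating class numbers over metabelian extensions, {\it Acta Arith.} 180 (2017).

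\bibitem{Mar} S. Marshall, Bounds for the multiplicities of cohomological automorphic forms on $GL_2$, {\it Ann. of Math.} 175 (2012).

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, {\it Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Per} G. Perbet, Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques, {\it Algebra Number Theory} 5 (2011).

\bibitem{Ser} J.-P. Serre, {\it Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Sta} J. T. Stafford, Completely faithful modules and ideals of simple Noetherian rings, {\it Bull. London Math. Soc.} 8 (1976).

\bibitem{Ven} O. Venjakob, On the structure theory of the Iwasawa algebra of a $p$-adic Lie group, {\it J. Eur. Math. Soc.} 4 (2002).

\end{thebibliography}

\end{document}
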